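\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bF}{{\mathbf F}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bzero}{{\mathbf 0}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\bet}{{\boldsymbol\eta}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title{\large\bf A Short Proof of the Positive Definiteness Criterion\\ for Multinomial Logistic Models}
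\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the theorem of Bu, Majumdar and Yang that characterizes the designs with a positive definite Fisher information matrix under baseline-category, cumulative, adjacent-categories, and continuation-ratio logit models with partial proportional odds. We prove the whole theorem from the definition of Fisher information, using the chain rule and the kernel and image of one linear map. No matrix is inverted or factorized, and no basis is constructed. The proof also gives the rank of the information matrix when it is singular. We show by an example that a dimension formula proposed for checking the criterion is incorrect, and we give a replacement.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many experiments record one of several categories as their outcome. Two examples from the design literature are a trauma trial with five grades of recovery \citep{chuang1997} and a radiation experiment on house flies with three stages of emergence \citep{zocchi1999}. Before an efficient design can be sought for such an experiment, one has to know which sets of experimental settings give a nonsingular Fisher information matrix $\bF$.

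For cumulative link models with proportional odds, \cite{ytm2017} answered this question by expanding $|\bF|$ as a polynomial in the allocation. \cite{bmy2017} answered it for four types of logits under partial proportional odds, which includes proportional and non-proportional odds. Their main result, Theorem~3.3, shows that a design may need fewer settings than the model has parameters. (Our references to their paper follow the arXiv numbering.) Later work allows general link functions: see \cite{ai2023} for continuation-ratio models, \cite{dang2025} for adjacent-categories models, and \cite{wang2023} for multinomial link models.

The proof of \cite{bmy2017} has four stages. It first expresses $\bF$ through the inverse of a $J\times J$ Jacobian matrix, whose nonsingularity comes from \cite{glonek1995} or from explicit inversion for each logit. It then rearranges $\bF$ as a product $\bH\bU\bH^T$ of block matrices. Next it factorizes $\bU$ to show that $\bU$ is positive definite. Finally it finds the rank of $\bH$ by constructing compatible bases, eliminating rows, and verifying that the remaining rows are independent. The general treatment by \citeauthor{wang2023} (2023, Theorem~4.3) also goes through $\bF=\bH\bU\bH^T$.

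The goal of this note is to reach the same theorem without these stages. We ask only in which directions the parameter can move without changing the category probabilities to first order. Probabilities and logits are differentiable functions of each other, so these are the directions that leave the logits unchanged. They form a linear space, and the conditions of the theorem say exactly that one linear map on this space has zero kernel and zero image.

The principle behind the first step is classical. Singular information was related to lack of local identifiability by \cite{rothenberg1971}, and to the rank of a derivative matrix by \cite{catchpole1997}. Arguments with directional derivatives appear in the appendix of \cite{osius2009} for baseline-category logits and in arXiv:2612.27537 (Appendix~G.3) for sequential probit models. The invertibility of the four logit transformations is also well known \citep{glonek1995, peyhardi2015, bmy2017}. Our contribution is the short route from these ideas to the full theorem. None of the cited results is assumed in the proof.

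In Section~\ref{sec:model}, we describe the model and its information matrix; in Section~\ref{sec:positive}, we state the theorem and a rank formula; in Section~\ref{sec:discussion}, we comment on other link functions. All proofs are given in full in the Appendix.

\section{The Model and Its Fisher Information Matrix}\label{sec:model}

This section fixes the notation, which largely follows \cite{bmy2017}. At each of $m$ distinct settings $\bx_1,\ldots,\bx_m$ we observe $n_i>0$ responses in $J\geq 2$ categories, and all responses are independent. The category probabilities $\bpi_i=(\pi_{i1},\ldots,\pi_{iJ})^T$ at $\bx_i$ belong to
\[
\Delta=\{\bpi\in\mathbb R^J \mid \pi_1,\ldots,\pi_J>0,\ \pi_1+\cdots+\pi_J=1\}.
\]
The link $g=(g_1,\ldots,g_{J-1})^T$ is one of
\[
g_j(\bpi)=\left\{\begin{array}{ll}
\log(\pi_j/\pi_J), & \mbox{baseline-category},\\[2pt]
\log(\pi_j/\pi_{j+1}), & \mbox{adjacent-categories},\\[2pt]
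\log\{\pi_j/(\pi_{j+1}+\cdots+\pi_J)\}, & \mbox{continuation-ratio},\\[2pt]
\log\{(\pi_1+\cdots+\pi_j)/(\pi_{j+1}+\cdots+\pi_J)\}, & \mbox{cumulative}.
\end{array}\right.
\]
The {\it partial proportional odds} model is
\begin{equation}\label{eq:model}
g_j(\bpi_i)=\eta_{ij}=\bh_j^T(\bx_i)\boldsymbol\beta_j+\bh_c^T(\bx_i)\boldsymbol\zeta,
\qquad i=1,\ldots,m,\quad j=1,\ldots,J-1,
\end{equation}
where $\bh_j$ and $\bh_c$ are known vectors of $p_j$ and $p_c$ predictors. The parameter $\bth=(\boldsymbol\beta_1^T,\ldots,\boldsymbol\beta_{J-1}^T,\boldsymbol\zeta^T)^T$ has dimension $p=p_1+\cdots+p_{J-1}+p_c$. Taking $\bh_j\equiv1$ gives {\it proportional odds}, and taking $p_c=0$ gives {\it non-proportional odds}. We write $\bet_i=(\eta_{i1},\ldots,\eta_{i,J-1})^T$. As in the original theorem, $\bth$ is any value at which \eqref{eq:model} holds with all $\bpi_i\in\Delta$.

We need only one property of the link, the one that makes the model well defined.

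\begin{lemma}\label{lem:link}
Each of the four links maps $\Delta$ one-to-one onto an open subset of $\mathbb R^{J-1}$, and both $g$ and $g^{-1}$ are continuously differentiable.
\end{lemma}

Thus $\bpi_i=g^{-1}(\bet_i)$ is defined and differentiable in a neighborhood of $\bth$. Let $\nabla$ denote the gradient in $\bth$. The score of one response at $\bx_i$ equals $\nabla\pi_{ij}/\pi_{ij}$ with probability $\pi_{ij}$, and its mean is $\nabla\sum_j\pi_{ij}=\bzero$. The Fisher information matrix is the covariance matrix of the total score, so by independence
\begin{equation}\label{eq:F}
\bF=\sum_{i=1}^m n_i\sum_{j=1}^J\frac{(\nabla\pi_{ij})(\nabla\pi_{ij})^T}{\pi_{ij}}.
\end{equation}

\section{Conditions for Positive Definiteness}\label{sec:positive}

In this section we state the criterion in terms of the predictor matrices
\[
\bH_j=(\bh_j(\bx_1),\ldots,\bh_j(\bx_m)),\qquad
\bH_c=(\bh_c(\bx_1),\ldots,\bh_c(\bx_m)),
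\]
of sizes $p_j\times m$ and $p_c\times m$. With $\cM(\cdot)$ denoting column space, put
\[
p_H=\dim\bigcap_{j=1}^{J-1}\cM(\bH_j^T),\qquad
\cV=\cM(\bH_c^T)\cap\bigcap_{j=1}^{J-1}\cM(\bH_j^T).
\]
If $p_c=0$, then $\bH_c$ has no rows, is regarded as having full row rank, and $\cM(\bH_c^T)=\{\bzero\}$.

\begin{theorem}[Bu, Majumdar and Yang, Theorem 3.3]\label{thm:main}
Under model \eqref{eq:model} with any of the four links, $\bF$ is positive definite if and only if both of the following hold:
\begin{itemize}
\item[(1)] $m\geq\max\{p_1,\ldots,p_{J-1},p_c+p_H\}$;
\item[(2)] $\bH_1,\ldots,\bH_{J-1}$ and $\bH_c$ have full row rank, and $\cV=\{\bzero\}$.
\end{itemize}
When $\bH_1=\cdots=\bH_{J-1}$, these conditions reduce to $m\geq p_1+p_c$ and ${\rm rank}(\bH_1^T,\bH_c^T)=p_1+p_c$.
\end{theorem}

The proof, in the Appendix, shows that (2) alone is necessary and sufficient, and that it implies (1). Counting dimensions in the same proof recovers Theorem~3.2 of \cite{bmy2017} and the rank formula in their Section~S.5. Let $\bX$ be the $m(J-1)\times p$ matrix of the linear map $\bth\mapsto(\bet_1^T,\ldots,\bet_m^T)^T$.

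\begin{corollary}\label{col:rank}
Under the setup of Theorem~\ref{thm:main},
\begin{equation}\label{eq:rank}
{\rm rank}(\bF)={\rm rank}(\bX)=\sum_{j=1}^{J-1}{\rm rank}(\bH_j)+{\rm rank}(\bH_c)-\dim\cV .
\end{equation}
\end{corollary}

Settings with $n_i=0$ contribute nothing to \eqref{eq:F}, so both results apply to any allocation once those settings are deleted.

\begin{example}\label{ex:real}{\rm
For the trauma trial, \cite{bmy2017} used cumulative logits with $J=5$, $\bh_j(x)=(1,x)^T$ and $p_c=0$. By Theorem~\ref{thm:main}, two distinct doses at which the model is defined are necessary and sufficient, although $p=8$. For the house flies, \cite{zocchi1999} used continuation-ratio logits with $\bh_1(x)=(1,x,x^2)^T$, $\bh_2(x)=(1,x)^T$ and $p_c=0$. Here three distinct doses are necessary and sufficient, although $p=5$.
\hfill{$\Box$}}\end{example}

\begin{remark}\label{rem:formula}{\rm
To compute $\dim\cV$, Theorem~A.1 of \cite{bmy2017} offers an inclusion-exclusion formula. For three subspaces $A,B,C$ it asserts that $\dim(A\cap B\cap C)$ equals
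\begin{align*}
&\dim A+\dim B+\dim C-\dim(A+B)-\dim(A+C)\\
&\qquad-\dim(B+C)+\dim(A+B+C).
\end{align*}
This is false in general; see \cite{makrides2025} on the familiar dual misconception about sums of subspaces. Take $J=3$, the settings $x=-1,0,1$, and
\[
\bh_1(x)=(1,x)^T,\qquad \bh_2(x)=(1,x^2)^T,\qquad \bh_c(x)=(1,x+x^2)^T.
\]
The three column spaces are distinct planes in $\mathbb R^3$, so the formula returns $6-9+3=0$. The other conditions of Theorem~\ref{thm:main} hold, and one would conclude that $\bF$ is positive definite. However, all three planes contain $(1,1,1)^T$, so $\dim\cV=1$ and $\bF$ is singular. Theorem~\ref{thm:main} itself does not depend on the formula, and $\dim\cV$ can be obtained correctly from the second equality in \eqref{eq:rank}.
\hfill{$\Box$}}\end{remark}

\section{Discussion}\label{sec:discussion}

The link enters the proof of Theorem~\ref{thm:main} only through Lemma~\ref{lem:link}, so the theorem holds for every link with that property. For instance, let $G$ be a distribution function with a continuous positive density on $\mathbb R$, and replace $g_j$ by $G^{-1}\{e^{g_j}/(1+e^{g_j})\}$. This is a continuously differentiable change of each coordinate with a continuously differentiable inverse, so the property is preserved. The probit, complementary log-log and cauchit versions of all four models are therefore covered by the same proof.

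The argument is short because it never computes the entries of $\bF$. For the same reason it does not evaluate $|\bF|$. The explicit representations in \cite{bmy2017} remain useful for finding D-optimal allocations, a problem that we have not revisited.

\appendix

\section{Proofs}\label{sec:proofs}

\noindent{\bf Proof of Lemma~\ref{lem:link}:}
Each $g_j$ is smooth wherever all $\pi_k>0$, so it remains to solve $g(\bpi)=\bet$.

For the first three links, the equations are $\pi_j=e^{\eta_j}\sum_{k\in B_j}\pi_k$, where $B_j$ is $\{J\}$, $\{j+1\}$ or $\{j+1,\ldots,J\}$. Set $q_J=1$ and $q_j=e^{\eta_j}\sum_{k\in B_j}q_k$ for $j=J-1,\ldots,1$. The equations say that $\bpi$ is proportional to $(q_1,\ldots,q_J)^T$. Hence every $\bet\in\mathbb R^{J-1}$ gives exactly one solution in $\Delta$, namely $\pi_j=q_j/\sum_kq_k$.

For the cumulative link, the equations are $\pi_1+\cdots+\pi_j=\gamma_j$, where $\gamma_j=e^{\eta_j}/(1+e^{\eta_j})$. Hence $\pi_j=\gamma_j-\gamma_{j-1}$, with $\gamma_0=0$ and $\gamma_J=1$. This lies in $\Delta$ exactly on the open set $\eta_1<\cdots<\eta_{J-1}$.

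In both cases the solution is a smooth function of $\bet$.
\hfill{$\Box$}

\bigskip\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Let $\bv=(\bb_1^T,\ldots,\bb_{J-1}^T,\bz^T)^T\in\mathbb R^p$ be partitioned like $\bth$, and let a dot denote the derivative along $\bth+t\bv$ at $t=0$. By \eqref{eq:F},
\[
\bv^T\bF\bv=\sum_{i=1}^m\sum_{j=1}^J n_i\,\frac{\dot\pi_{ij}^{\,2}}{\pi_{ij}}\geq0,
\]
with equality if and only if every $\dot\bpi_i=\bzero$. Since $\bet_i=g(\bpi_i)$ and $\bpi_i=g^{-1}(\bet_i)$, the chain rule shows that $\dot\bpi_i=\bzero$ if and only if $\dot\bet_i=\bzero$. By \eqref{eq:model}, $\dot\eta_{ij}=\bh_j^T(\bx_i)\bb_j+\bh_c^T(\bx_i)\bz$. Therefore $\bv^T\bF\bv=0$ if and only if
\begin{equation}\label{eq:null}
\bH_c^T\bz=-\bH_1^T\bb_1=\cdots=-\bH_{J-1}^T\bb_{J-1}.
\end{equation}

Let $\cN$ be the space of solutions of \eqref{eq:null}, and map each solution to the common value in \eqref{eq:null}. The image of this linear map is $\cV$, by the definition of $\cV$. Its kernel consists of the $\bv$ with $\bH_c^T\bz=\bzero$ and $\bH_j^T\bb_j=\bzero$ for all $j$, so it is zero exactly when $\bH_c$ and all the $\bH_j$ have full row rank. Now $\bF$ is positive definite if and only if $\cN=\{\bzero\}$, that is, if and only if the kernel and the image are both zero. This is condition (2).

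Condition (2) implies (1). Indeed, $p_j={\rm rank}(\bH_j)\leq m$. Also, $\cM(\bH_c^T)$ and $\bigcap_j\cM(\bH_j^T)$ are subspaces of $\mathbb R^m$ of dimensions $p_c$ and $p_H$ that meet only in $\bzero$, so $p_c+p_H\leq m$.

Finally, if $\bH_1=\cdots=\bH_{J-1}$, then (2) says that the $p_1+p_c$ columns of $(\bH_1^T,\bH_c^T)$ are linearly independent, which forces $m\geq p_1+p_c$.
\hfill{$\Box$}

\bigskip\noindent{\bf Proof of Corollary~\ref{col:rank}:}
Since $\bF$ is positive semi-definite, its null space is $\{\bv\mid\bv^T\bF\bv=0\}=\cN$. By \eqref{eq:null}, $\cN$ is also the null space of $\bX$. Adding the dimensions of the kernel and the image in the preceding proof gives
\[
\dim\cN=\sum_{j=1}^{J-1}\{p_j-{\rm rank}(\bH_j)\}+\{p_c-{\rm rank}(\bH_c)\}+\dim\cV .
\]
Subtracting this from $p$ yields \eqref{eq:rank}.
\hfill{$\Box$}

\begin{thebibliography}{99}

\bibitem[Ai et al.(2023)]{ai2023}
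Ai, M., Ye, Z. and Yu, J. (2023). Locally D-optimal designs for hierarchical response experiments. {\it Statistica Sinica} {\bf 33}, 381--399.

\bibitem[arXiv:2612.27537(2026)]{probit2026}
arXiv:2612.27537 (2026). Identification and maximum likelihood estimation of sequential multivariate probit models and their extensions. Preprint.

\bibitem[Bu et al.(2017)]{bmy2017}
Bu, X., Majumdar, D. and Yang, J. (2017). D-optimal designs for multinomial logistic models. arXiv:1707.03063. Published in {\it Annals of Statistics} {\bf 48} (2020), 983--1000.

\bibitem[Catchpole and Morgan(1997)]{catchpole1997}
Catchpole, E. A. and Morgan, B. J. T. (1997). Detecting parameter redundancy. {\it Biometrika} {\bf 84}, 187--196.

\bibitem[Chuang-Stein and Agresti(1997)]{chuang1997}
Chuang-Stein, C. and Agresti, A. (1997). A review of tests for detecting a monotone dose-response relationship with ordinal response data. {\it Statistics in Medicine} {\bf 16}, 2599--2618.

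\bibitem[Dang et al.(2025)]{dang2025}
Dang, H., Yu, J. and Sun, F. (2025). D-optimal designs for ordinal response experiments. {\it Statistica Sinica}, preprint SS-2025-0075, doi:10.5705/ss.202025.0075.

\bibitem[Glonek and McCullagh(1995)]{glonek1995}
Glonek, G. F. V. and McCullagh, P. (1995). Multivariate logistic models. {\it Journal of the Royal Statistical Society, Series B} {\bf 57}, 533--546.

\bibitem[Makrides and Szemberg(2025)]{makrides2025}
Makrides, G. and Szemberg, T. (2025). On the dimension of the algebraic sum of subspaces. {\it Open Mathematics}, doi:10.1515/math-2024-0128.

\bibitem[Osius(2009)]{osius2009}
Osius, G. (2009). Asymptotic inference for semiparametric association models. arXiv:0903.0702.

\bibitem[Peyhardi et al.(2015)]{peyhardi2015}
Peyhardi, J., Trottier, C. and Gu\'edon, Y. (2015). A new specification of generalized linear models for categorical responses. {\it Biometrika} {\bf 102}, 889--906.

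\bibitem[Rothenberg(1971)]{rothenberg1971}
Rothenberg, T. J. (1971). Identification in parametric models. {\it Econometrica} {\bf 39}, 577--591.

\bibitem[Wang et al.(2023)]{wang2023}
Wang, T., Tong, L. and Yang, J. (2023). Multinomial link models. arXiv:2312.16260.

\bibitem[Yang et al.(2017)]{ytm2017}
Yang, J., Tong, L. and Mandal, A. (2017). D-optimal designs with ordered categorical data. {\it Statistica Sinica} {\bf 27}, 1879--1902.

\bibitem[Zocchi and Atkinson(1999)]{zocchi1999}
Zocchi, S. S. and Atkinson, A. C. (1999). Optimum experimental designs for multinomial logistic models. {\it Biometrics} {\bf 55}, 437--444.

\end{thebibliography}

\end{document}
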